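\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\sf E}}
\newcommand{\F}{{\sf F}}
\newcommand{\G}{{\sf G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
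\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Abstract isomorphisms in 2-representations of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that 1-morphisms $\E_i$ carry an action of a KLR algebra and satisfy the $\slt$ commutator relations with their right adjoints, up to unspecified isomorphisms. We show that these data extend to a 2-representation of the categorified quantum group if they are integrable, or Krull-Schmidt, or have gradings bounded below. We also show that the statement with no such hypothesis is false. This determines exactly which side conditions are needed in a theorem of Cautis and Lauda.
\end{abstract}

\maketitle

\section{Introduction}

A categorical action of a Kac-Moody algebra $\g$ has two layers. The first consists of functors $\E_i$ and $\F_i$ which satisfy the relations of $\g$ up to isomorphism. The second consists of natural transformations. Their role was discovered by Chuang and Rouquier \cite{CR}, and they are organized by the 2-categories of Khovanov-Lauda \cite{Lau,KL1,KL3} and Rouquier \cite{Rou}. In these 2-categories the two layers are tied together: the commutator of $\E_i$ and $\F_i$ is realized by one particular matrix $\rho$ of crossings and dotted cups or caps. In examples, an isomorphism and an action of the KLR algebra are often found separately, and one would like to conclude that $\rho$ is invertible.

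Cautis and Lauda \cite[Theorem 1.1]{CL} reach this conclusion, and obtain an action of the whole 2-category $\cU_Q(\g)$, under several side conditions. The action has to be integrable, the spaces of 2-morphisms have to be finite dimensional, and each $\End^*(\one_\lambda)$ has to be non-negatively graded with only scalars in degree zero. They point out that the last condition can be hard to check. The same conditions are part of the setting of \cite{Cau}. Brundan \cite{Bru} later proved that the 2-categories of Rouquier and of Khovanov-Lauda are isomorphic. His theorem has no side conditions, but the invertibility of $\rho$ is its input, so it does not apply to unspecified isomorphisms. In another direction there are the ``control by $K_0$'' theorems of \cite{CR}, \cite[Theorem 5.27]{Rou} and \cite[Theorem 4.27]{BD}. These need the commutator relation only in a Grothendieck group, but they concern functors already known to be biadjoint, on abelian categories with strong finiteness properties.

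Theorem \ref{thm:main} below says that integrability alone is enough, and that finite dimensionality alone is also enough. Nothing else is assumed about $\End^*(\one_\lambda)$, about left adjoints, or about the commutation of $\E_j$ with $\F_i$ for $i\neq j$. In the integrable case the categories need not even satisfy cancellation. It is natural to hope that no side condition is needed at all. Theorem \ref{thm:counter} shows that this is false, even if one keeps the condition on $\End^*(\one_\lambda)$ and assumes biadjointness.

\subsection{A $Q$-abstract 2-representation of $\g$}\label{sec:def}

Fix a symmetrizable Cartan datum with weight lattice $X$ and a choice of scalars $Q$ (the notation is recalled in section \ref{sec:U}). Let $\cK$ be a graded, additive, $\Bbbk$-linear, idempotent complete 2-category with objects $\lambda\in X$. Suppose we are given 1-morphisms $\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ which have right adjoints, and put
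\[
\one_\lambda\F_i:=(\E_i\one_\lambda)_R\la-(\alpha_i,\lambda)-d_i\ra .
\]
Consider the following conditions, numbered as in \cite{CL}.
\begin{itemize}
\item[(1)] $\one_{\lambda+r\alpha_i}=0$ for $|r|\gg0$.
\item[(2a)] $\Hom(\one_\lambda,\one_\lambda\la l\ra)$ vanishes for $l<0$ and is spanned by the identity for $l=0$.
\item[(2b)] All spaces of 2-morphisms are finite dimensional.
\item[(3)] With $n=\la i,\lambda\ra$, there exist isomorphisms
\begin{align*}
\E_i\F_i\one_\lambda&\cong\F_i\E_i\one_\lambda\oplus_{[n]_i}\one_\lambda&&\text{if }n\ge0,\\
\F_i\E_i\one_\lambda&\cong\E_i\F_i\one_\lambda\oplus_{[-n]_i}\one_\lambda&&\text{if }n\le0.
\end{align*}
\item[(4)] The KLR algebra of $Q$ acts on the compositions of the $\E_i$.
\item[(5)] $\E_j\F_i\one_\lambda\cong\F_i\E_j\one_\lambda$ for $i\ne j$.
\end{itemize}
A $Q$-strong 2-representation in the sense of \cite{CL} satisfies all six, and its $\E_i$ are also required to have left adjoints.

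\begin{defn}
A \emph{$Q$-abstract 2-representation} of $\g$ consists of $\cK$ and the $\E_i$ as above, satisfying (3) and equipped with an action as in (4). It \emph{extends} if there is a graded additive $\Bbbk$-linear 2-functor $\dot\cU_Q(\g)\to\cK$ which takes $\sE_i\one_\lambda$ to $\E_i\one_\lambda$ and takes the upward dots and crossings to the given ones.
\end{defn}

\subsection{Main results}

A graded category is \emph{Krull-Schmidt} if each object is a finite direct sum of objects whose rings of degree zero endomorphisms are local. It is \emph{bounded below} if for any two objects $A,B$ we have $\Hom(A,B\la l\ra)=0$ for $l\ll0$.

\begin{thm}\label{thm:main}
A $Q$-abstract 2-representation of $\g$ on $\cK$ extends, provided that for each $i$ and $\lambda$ at least one of the following holds:
\begin{itemize}
\item[(a)] $\E_i^r\one_\lambda=0$ or $\F_i^r\one_\lambda=0$ for some $r$;
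\item[(b)] the category $\cK(\lambda,\lambda)$ is Krull-Schmidt;
\item[(c)] the category $\cK(\lambda,\lambda)$ is bounded below.
\end{itemize}
In particular $\E_i$ and $\F_i$ are then biadjoint up to shift, and {\rm(5)} holds.
\end{thm}

When the $\E_i$ are functors, the hypothesis may instead be checked on the categories on which they act.

\begin{thm}\label{thm:cat}
Let $\cK$ be the 2-category of functors between idempotent complete graded categories $\cV_\lambda$. A $Q$-abstract 2-representation on $\cK$ extends, provided that for each $i$ and $\lambda$ at least one of the following holds: every object of $\cV_\lambda$ is killed by a power of $\E_i$ or of $\F_i$; $\cV_\lambda$ is Krull-Schmidt; $\cV_\lambda$ is bounded below.
\end{thm}

\begin{thm}\label{thm:counter}
Over any field there are abstract 2-representations of $\slt$ which satisfy {\rm(2a)} and have either one of the following properties.
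\begin{itemize}
\item[(i)] $\E$ and $\F$ are biadjoint up to the usual shifts, but the 2-representation does not extend.
\item[(ii)] $\E$ has a left adjoint which is not isomorphic to any shift of its right adjoint. Hence the 2-representation does not extend for any choice of dots and crossings.
\end{itemize}
\end{thm}

Condition (1) implies (a), condition (2b) implies (b), and (5) is vacuous for $\slt$. So we obtain a complete answer for the side conditions of \cite{CL}.

\begin{cor}
Take any subset of the conditions {\rm(1), (2a), (2b), (5)} and biadjointness. It forces all $Q$-abstract 2-representations to extend if and only if it contains {\rm(1)} or {\rm(2b)}.
\end{cor}

Section \ref{sec:bounded} treats $\slt$ with bounded weights. There the commutativity of $\End(\one_\lambda)$ substitutes for finiteness, because it lets us count dimensions over residue fields. Section \ref{sec:sl2} reduces the general case to this one by cutting off the extreme weights and showing that the error lies in the radical. The mixed relations are handled in section \ref{sec:mixed}, the counterexamples are built in section \ref{sec:counter}, and two applications are given in section \ref{sec:apps}.

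\section{The 2-category $\cU_Q(\g)$}\label{sec:U}

\subsection{Conventions}

Throughout, $\Bbbk$ is a field, categories are small, additive and $\Bbbk$-linear, and 2-categories are strict. For the Cartan datum we use the notation of \cite[Section 2.1]{CL}. Thus $d_i=(\alpha_i,\alpha_i)/2$, $d_{ij}=-\la i,\alpha_j\ra$, and $\oplus_{[n]_i}A=\bigoplus_{k=0}^{n-1}A\la d_i(n-1-2k)\ra$. The 2-category $\cU_Q(\g)$ is the one defined in \cite{CL}, and $\dot\cU_Q(\g)$ is its idempotent completion.

A grading on a category is an automorphism $\la1\ra$. Functors, natural transformations and horizontal composition are assumed to commute with it. We put $\Hom^l(A,B)=\Hom(A,B\la l\ra)$. To \emph{forget the grading} is to replace $\Hom$ by $\Hom^*=\bigoplus_l\Hom^l$. If a homogeneous map becomes invertible in this way, then its inverse is homogeneous. The choice $\la1\ra=\Id$ is allowed, so the theorems above also apply to ungraded categories.

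Juxtaposition denotes horizontal composition and $\circ$ denotes vertical composition, except that $\circ$ is omitted in the algebras $NH_r$ and $H_a$ below. By a summand we mean a retract.

\subsection{KLR algebras}

An action of the KLR algebra consists of dots $x\in\End^{2d_i}(\E_i)$ and crossings $\tau_{ij}\colon\E_i\E_j\to\E_j\E_i$ of degree $-(\alpha_i,\alpha_j)$. We rescale $\tau_{ii}$ so that the scalar $r_i$ of \cite{CL} equals $1$. Then $\tau=\tau_{ii}$ squares to zero and
\begin{equation}\label{eq:nil}
\tau\circ(x\E_i)-(\E_ix)\circ\tau=(x\E_i)\circ\tau-\tau\circ(\E_ix)=\Id .
\end{equation}
For $i\ne j$, dots slide through $\tau_{ij}$, and $\tau_{ji}\circ\tau_{ij}=Q_{ij}(x\E_j,\E_ix)$. The polynomials $Q_{ij}(u,y)=Q_{ji}(y,u)$ are determined by the scalars $Q$ and have the form
\begin{equation}\label{eq:Q}
Q_{ij}(u,y)=t_{ij}u^{d_{ij}}+(\text{terms of lower degree in }u),\qquad t_{ij}\in\Bbbk^\times .
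\end{equation}
The braid relation holds except on $\E_i\E_j\E_i$ with $i\neq j$. There, if $u,y,v$ are the dots on the three strands,
\begin{multline}\label{eq:braid}
(\tau_{ji}\E_i)\circ(\E_j\tau_{ii})\circ(\tau_{ij}\E_i)-(\E_i\tau_{ij})\circ(\tau_{ii}\E_j)\circ(\E_i\tau_{ji})\\
=\frac{Q_{ij}(u,y)-Q_{ij}(v,y)}{u-v}.
\end{multline}

In particular the NilHecke algebra $NH_r$ acts on $\E_i^r$. We number its generators $x_1,\dots,x_r$ and $\tau_1,\dots,\tau_{r-1}$ \emph{from the right}, so that
\begin{equation}\label{eq:slide}
x_{a+1}^k\tau_a=\tau_ax_a^k+\sum_{p+q=k-1}x_{a+1}^px_a^q .
\end{equation}
We need two standard facts (see \cite[Section 3]{Lau} and \cite[Section 2.2]{KL1}). Here $w_0$ is the longest element of $S_r$.
\begin{itemize}
\item[(N1)] $NH_r$ is the algebra of $r!\times r!$ matrices over its center, which is the ring of symmetric polynomials. The elements $x_1^{c_1}\cdots x_r^{c_r}\tau_w$ with $0\le c_j\le r-j$ and $w\in S_r$ form a basis over the center.
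\item[(N2)] $\tau_{w_0}$ generates $NH_r$ as a two-sided ideal. The product
\[
\tau_{w_0}\,x_1^jx_2^{r-2}x_3^{r-3}\cdots x_{r-1}\,\tau_{w_0}
\]
is zero for $j<r-1$ and equals $\pm\tau_{w_0}$ for $j=r-1$.
\end{itemize}

\subsection{The inversion relations}

Let $\eta\colon\one\to\F_i\E_i$ and $\eps\colon\E_i\F_i\to\one$ be the unit and counit. From now on we usually omit shifts. Put
\[
\sigma_{ij}=(\F_i\E_j\eps)\circ(\F_i\tau_{ij}\F_i)\circ(\eta\E_j\F_i)\colon\E_j\F_i\to\F_i\E_j .
\]
With $n=\la i,\lambda\ra$, define $\rho_{i,\lambda}$ to be
\begin{align*}
\sigma_{ii}\oplus\bigoplus_{k=0}^{n-1}\eps\circ(x^k\F_i)&\colon\E_i\F_i\one_\lambda\to\F_i\E_i\one_\lambda\oplus_{[n]_i}\one_\lambda&&\text{if }n\ge0,\\
\sigma_{ii}\oplus\bigoplus_{k=0}^{-n-1}(\F_ix^k)\circ\eta&\colon\E_i\F_i\one_\lambda\oplus_{[-n]_i}\one_\lambda\to\F_i\E_i\one_\lambda&&\text{if }n\le0.
\end{align*}
These maps have degree zero. Whether they are invertible does not depend on the choice of right adjoints. We use the main theorem of \cite{Bru} in the following form.

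\begin{thm}[Brundan]\label{thm:bru}
Suppose that 1-morphisms $\E_i\one_\lambda$ in an additive $\Bbbk$-linear 2-category have right adjoints and carry a KLR action. There is a 2-functor from $\cU_Q(\g)$ realizing the given $x,\tau_{ij},\eta,\eps$ if and only if all $\rho_{i,\lambda}$ and all $\sigma_{ij}$ with $i\ne j$ are invertible.
\end{thm}

The images of the other generators are built from $x,\tau_{ij},\eta,\eps$ and entries of the inverses. So the 2-functor is graded in the graded setting. It passes to $\dot\cU_Q(\g)$ if the target is idempotent complete.

\subsection{Extended $\slt$ relations}\label{sec:ext}

For $\g=\slt$ we drop the index $i$, label weights by integers, and write $\sigma$ and $\rho_n$. Suppose that all $\rho_n$ are invertible. Theorem \ref{thm:bru} then gives a second adjunction $\eta'\colon\one\to\E\F$, $\eps'\colon\F\E\to\one$. Put
\[
\sigma'=(\eps'\E\F)\circ(\F\tau\F)\circ(\F\E\eta')\colon\F\E\to\E\F .
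\]
For $f\in\End^*(A\E)$ and $f'\in\End^*(\E A)$, closing off the strand $\E$ gives endomorphisms of $A$:
\[
\tr(f)=(A\eps)\circ(f\F)\circ(A\eta'),\qquad \tr'(f')=(\eps'A)\circ(\F f')\circ(\eta A).
\]
The relations of \cite[Sections 2.5 and 2.6]{CL} include the following. In them $b_q,c_q\in\End^*(\one_n)$ are certain fake bubbles, and we only need to know that $b_0=c_0=1$.
\begin{itemize}
\item[(R1)] On $\one_n$ with $n\geq1$, the bubble $\tr(x^k)$ is $0$ for $k<n-1$ and $1$ for $k=n-1$.
\item[(R2)] On $\E\one_n$ we have $\tr(\tau)=-\sum_{p+q=-n}x^pb_q$.
\item[(R3)] On $\E\F\one_n$ we have
$\Id=-\sigma'\circ\sigma+\sum_{p+q+s=n-1}(x^p\F)\circ\eta'\circ c_q\circ\eps\circ(x^s\F)$.
\end{itemize}
The summation indices are non-negative, so the sums may be empty. The \emph{mirror images} of these relations also hold. They are obtained by reversing horizontal composition, negating the weights, replacing $\tau$ by $-\tau$, and exchanging $(\eta,\eps)$ with $(\eta',\eps')$.

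\section{Formal structures in bounded 2-representations}\label{sec:bounded}

In this section $\cK$ is an abstract 2-representation of $\slt$ whose grading has been forgotten. It need not be idempotent complete. The goal is Proposition \ref{prop:bounded}, which says that $\rho$ is invertible when the weights are bounded on one side.

We follow the plan of Chuang and Rouquier \cite[Section 5]{CR}, also used in \cite[Section 5]{Rou}: test $\rho$ on objects generated from a lowest weight object, and compare these with a minimal categorification. Here the plan has to be carried out without biadjointness and without any finiteness.

\subsection{Some general remarks}

\begin{lem}\label{lem:order}
A word with $a$ letters $\E$ and $b$ letters $\F$ is a summand of a finite direct sum of 1-morphisms $\F^{b-k}\E^{a-k}$ with $0\le k\le\min(a,b)$. The same is true with $\E^{a-k}\F^{b-k}$ in place of $\F^{b-k}\E^{a-k}$.
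\end{lem}

\begin{proof}
By (3), each of $\E\F\one_n$ and $\F\E\one_n$ is a summand of the direct sum of the other with copies of $\one_n$. Use this to reorder the letters, by induction on the length and on the number of inversions.
\end{proof}

Let $\cK^\dagger$ be obtained from $\cK$ by reversing both horizontal and vertical composition and negating the weights. In $\cK^\dagger$ the 1-morphism $\F$ is still right adjoint to $\E$, with unit $\eps$ and counit $\eta$. Condition (3) is preserved, and $x$ and $-\tau$ satisfy the NilHecke relations. So $\cK^\dagger$ is again an abstract 2-representation. Its map $\rho_{-n}$ is the map $\rho_n$ of $\cK$ with $\sigma$ replaced by $-\sigma$.

\subsection{Lowest weight quotients}

Fix $n\in\Z$. Let $\cL$ be the quotient of $\bigoplus_m\cK(-n,m)$ by the ideal of 2-morphisms that factor through some $A\F\one_{-n}$. Then $\cK$ acts on $\cL$ by composition on the left. The image $v$ of $\one_{-n}$ satisfies $\F v=0$. If $n<0$ then $v$ is a summand of $\E\F v$, so $\cL=0$. Assume that $n\ge0$.

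The ring $R=\End_\cL(v)$ is a quotient of $\End_\cK(\one_{-n})$, so it is commutative. Horizontal composition on the right makes $\cL$ an $R$-linear category, and $\cK$ acts by $R$-linear functors.

Let $A$ be a word which raises weights by $2a\ge0$. By Lemma \ref{lem:order}, $Av$ is a summand of a finite sum of copies of $\E^av$. In the same way $\F^aAv$ is a summand of a finite sum of copies of $v$. Therefore
\begin{equation}\label{eq:proj}
\Hom_\cL(\E^av,Av)\cong\Hom_\cL(v,\F^aAv)\ \text{ is finitely generated projective over }R.
\end{equation}

Let $\Bbbk'$ be the residue field of a maximal ideal of $R$. Let $\cL'$ be obtained from $\cL$ by applying $-\otimes_R\Bbbk'$ to all Hom spaces. The action of $\cK$ descends to $\cL'$. Put
\[
H_a=\End_{\cL'}(\E^av).
\]
Applying $\E$ gives homomorphisms $H_a\to H_{a+1}$, which we omit from the notation. They are compatible with the inclusions $NH_a\subset NH_{a+1}$. By naturality, $x_{a+1}$ commutes with $H_a$ and $\tau_a$ commutes with $H_{a-1}$.

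\begin{lem}\label{lem:dim}
We have $\dim_{\Bbbk'}H_a=a!\,n(n-1)\cdots(n-a+1)$.
\end{lem}

\begin{proof}
For a word $A$ of weight zero put $\chi(A)=\dim\Hom_{\cL'}(v,Av)$. This is finite by \eqref{eq:proj}, and $\dim H_a=\chi(\F^a\E^a)$. For $0\le b<a$, condition (3) in weight $2b-n$ gives
\[
\chi(\F^{a-1}\E^{a-1-b}\F\E^{b+1})-\chi(\F^{a-1}\E^{a-b}\F\E^{b})=(n-2b)\,\chi(\F^{a-1}\E^{a-1}).
\]
Sum over $b$ and use $\F v=0$. The result is $\dim H_a=a(n-a+1)\dim H_{a-1}$, and $H_0=\Bbbk'$.
\end{proof}

\begin{lem}\label{lem:basis}
For $a\le n$, the elements $x_1^{c_1}\cdots x_a^{c_a}\tau_w$ with $0\le c_j\le n-j$ and $w\in S_a$ form a basis of $H_a$. In particular $NH_a\otimes\Bbbk'\to H_a$ is surjective for every $a$.
\end{lem}

\begin{proof}
The map $NH_n\to H_n$ is unital. By (N1), $H_n$ is therefore the algebra of $n!\times n!$ matrices over the centralizer of the matrix units. Since $\dim H_n=(n!)^2$, this centralizer is $\Bbbk'$. So $H_n$ is obtained from $NH_n$ by specializing the center to $\Bbbk'$, and the case $a=n$ follows from (N1).

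For $a<n$ the listed elements map to distinct basis elements of $H_n$, so they are linearly independent. By Lemma \ref{lem:dim} their number is $\dim H_a$. For $a>n$ we have $H_a=0$.
\end{proof}

Let $D_a\subset H_{a+1}$ be the span of $H_a\tau_aH_a$, and put $D_0=0$. The next computation is of the kind used for cyclotomic quotients by Kang and Kashiwara \cite{KK}.

\begin{lem}\label{lem:span}
If $2a\le n$ then $H_{a+1}=D_a+\sum_{k<n-2a}x_{a+1}^kH_a$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basis}, $H_{a+1}$ is the sum of the spaces $x_{a+1}^kH_a$ and $x_{a+1}^kD_a$ for $k\geq0$. By \eqref{eq:slide} it equals $D_a+\sum_{k\ge0}x_{a+1}^kH_a$. So it is enough to prove that
\begin{equation}\label{eq:reduce}
x_{a+1}^k\in D_a+\sum_{l<k}x_{a+1}^lH_a\qquad\text{for all }k\ge n-2a .
\end{equation}
For $a=0$ this follows from Lemma \ref{lem:basis}. Let $a\geq1$. By induction
\[
x_a^{k+2}\in D_{a-1}+\sum_{l<k+2}x_a^lH_{a-1}.
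\]
Map this to $H_{a+1}$ and multiply by $\tau_a$ on both sides. The braid relation gives $\tau_aD_{a-1}\tau_a\subset D_a$. Two applications of \eqref{eq:slide} give
\[
\tau_ax_a^l\tau_a=-\sum_{p+q=l-1}x_a^qx_{a+1}^p\tau_a\equiv-\sum_{p+q+s=l-2}x_{a+1}^px_a^{q+s}\pmod{D_a}.
\]
The last expression is zero for $l<2$, and otherwise has leading term $-x_{a+1}^{l-2}$. This proves \eqref{eq:reduce}.
\end{proof}

\begin{prop}\label{prop:lowest}
In $\cL$ we have $\E^{n+1}v=0$, and $\rho_{2a-n}$ is invertible on $\E^av$ whenever $0\le 2a\le n$.
\end{prop}

\begin{proof}
The $R$-module $\End_\cL(\E^{n+1}v)$ is finitely generated. By Lemma \ref{lem:dim} it vanishes modulo every maximal ideal, so it is zero.

The source and target of $\rho$ on $\E^av$ are summands of sums of copies of $\E^av$. So it is enough to show that $\Hom_\cL(\E^av,\rho)$ is bijective. By \eqref{eq:proj} this can be checked modulo each maximal ideal, that is, in $\cL'$. There it is a map between vector spaces whose dimensions are finite, and equal by (3). We show that it is surjective.

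The target $\Hom_{\cL'}(\E^av,\F\E^{a+1}v)$ is identified with $H_{a+1}$ by adjunction, and the image is a right $H_a$-submodule. The dotted cups contribute $x_{a+1}^k$ for $k<n-2a$. If $a\ge1$ and $h\in H_a$, let $\hat h\colon\E^{a-1}v\to\F\E^av$ be the map adjoint to $h$. Since $(\eps\E)\circ(\E\sigma)=(\E\eps)\circ(\tau\F)$, the composite $\sigma\circ\E\hat h$ corresponds to $h\tau_a$. So the image also contains $D_a$, and Lemma \ref{lem:span} applies.
\end{proof}

\subsection{Bounded weights}

\begin{prop}\label{prop:bounded}
Suppose that $\one_m=0$ for all $m\ll0$, or that $\one_m=0$ for all $m\gg0$. Then every $\rho_w$ is invertible.
\end{prop}

\begin{proof}
Replacing $\cK$ by $\cK^\dagger$ if necessary, we may assume that $\one_m=0$ for $m<-N$. Fix $w$. Let $\cA_m$ be the abelian category of additive functors from $\cK(m,w)$ to abelian groups. The rule $(AS)(B)=S(BA)$ defines an action of $\cK$ on the $\cA_m$ by exact functors, and $\cA_m=0$ for $m<-N$.

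Suppose that $U\in\cA_{-n}$ is non-zero and $\F U=0$. Then the functor $A\mapsto AU$ factors through $\cL$. Hence $0\le n\le N$. By Proposition \ref{prop:lowest}, $\E^aU=0$ for $a>n$, and $\rho$ is invertible on $\E^aU$ for $2a\le n$.

We claim that each $S\in\cA_w$ has a finite filtration whose factors are quotients of such objects $\E^aU$. If $S\neq 0$, take the largest $a$ with $U=\F^aS\ne0$. The counit $\E^aU\to S$ becomes a split epimorphism after applying $\F^a$. So its cokernel is killed by $\F^a$, and the claim follows by induction on $a$.

Now let $w\le0$. The source and target of $\rho_w$ are exact functors. So surjectivity of $\rho_w$ passes to quotients and extensions, and hence holds on all of $\cA_w$. If $S'\subset\E^aU$, then $\rho_w$ is surjective on $S'$ and bijective on $\E^aU$. By the snake lemma it is bijective on $\E^aU/S'$. It is therefore bijective on every object of $\cA_w$. Take $S=\Hom(P,-)$ and evaluate at $\one_w$. We find that $\Hom(P,\rho_w)$ is bijective for all $P$, so $\rho_w$ is invertible in $\cK$.

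Finally, a non-zero $\E^aU$ has weight $2a-n\le n\le N$. So if $w>N$ then $\cA_w=0$, which forces $\one_w=0$. Thus the weights of $\cK^\dagger$ are also bounded below. The previous paragraph, applied to $\cK^\dagger$, shows that $\rho_w$ is invertible for $w\ge0$.
\end{proof}

\section{Proof of the $\slt$ inversion relations}\label{sec:sl2}

In this section we fix $i$ and restrict to one $\alpha_i$-string of weights. So we have an abstract 2-representation of $\slt$ by functors on graded categories $\cV_m$, with degrees multiplied by $d_i$. Fix a weight $w$ and an object $M\in\cV_w$, and write $\rho_M$ for the value of $\rho_w$ on $M$.

\subsection{Truncation}

The first step needs no finiteness hypothesis.

\begin{prop}\label{prop:trunc}
For each $r\ge1$ there is a map $\theta$ of degree zero such that $\Id-\theta\circ\rho_M$ and $\Id-\rho_M\circ\theta$ factor through objects of the form $\F^rN$. The same is true with $\E^rN$ in place of $\F^rN$.
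\end{prop}

\begin{proof}
Forget the grading. Let $J$ be the ideal of $\bigoplus_m\cV_m$ generated by the identity maps of the objects $AN$, where $A$ is a word and $N$ has weight at least $w+2r$. It is stable under $\E$ and $\F$. So the quotient categories carry an abstract 2-representation, and they vanish in weights $\ge w+2r$. By Proposition \ref{prop:bounded}, $\rho_M$ has an inverse modulo $J$. Since $J$ is homogeneous, this inverse lifts to a map $\theta$ of degree zero.

If $AN$ has weight $w$, then $A$ has at least $r$ more letters $\F$ than $\E$. By Lemma \ref{lem:order}, every map in $J$ between objects of $\cV_w$ thus factors through the image of $\F^r$. Taking homogeneous components, and sums of shifts of the intermediate object, we get a factorization in degree zero. For the second statement, use objects $N$ of weight at most $w-2r$.
\end{proof}

\subsection{The radical}

A map $f\colon P\to P'$ is \emph{radical} if $\Id-g\circ f$ is invertible for every $g\colon P'\to P$. The radical maps form an ideal which is stable under shifts. An element of $\Hom^l(P,P')$ is called radical if it is radical as a map $P\to P'\la l\ra$.

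\begin{lem}\label{lem:rad}
Suppose that $\cV_w$ is Krull-Schmidt or bounded below, and let $P\in\cV_w$. For all sufficiently large $r$, every map $P\to\F^rN$ is radical.
\end{lem}

\begin{proof}
It is enough to find one such $r$. In the Krull-Schmidt case we may also assume that $P$ is indecomposable. Consider the dotted cups
\[
u_j=(\F x^j)\circ\eta\colon P\to\F\E P .
\]
We claim that there are $a\geq0$ and homogeneous $c_j\in\End^*(P)$ such that
\begin{equation}\label{eq:alg}
u_a-\sum_{j<a}u_j\circ c_j\quad\text{is homogeneous and radical.}
\end{equation}
Suppose $\cV_w$ is bounded below. For large $a$ there is no non-zero map $\F\E P\to P$ of degree $-\deg u_a$, so $u_a$ itself is radical. Suppose $\cV_w$ is Krull-Schmidt. Modulo radical maps, $\End^*(P)$ is a graded division ring, and $\Hom^*(P,\F\E P)$ is a graded module of finite rank over it. So some $u_a$ lies in the span of its predecessors. This proves the claim.

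Put $r=a+1$ and let $\eta_r\colon\one\to\F^r\E^r$ be the unit. For $h\in NH_r$ define
\[
\Phi(h)=(\F^rh)\circ\eta_r\colon P\to\F^r\E^rP .
\]
If $h_2^*\in\End^*(\F^r)$ is the mate of $h_2$, then
\begin{equation}\label{eq:Phi}
\Phi(h_1hh_2)=(h_2^*\E^r)\circ(\F^rh_1)\circ\Phi(h).
\end{equation}
We also have $\Phi(x_1^j)=(\F\eta_{r-1}\E)\circ u_j$. So \eqref{eq:alg} and \eqref{eq:Phi} show that
\[
\Phi(h_1x_1^ah_2)-\sum_{j<a}\Phi(h_1x_1^jh_2)\circ c_j
\]
is radical for all homogeneous $h_1,h_2$. Take $h_1=\tau_{w_0}$ and $h_2=x_2^{r-2}\cdots x_{r-1}\tau_{w_0}$. By (N2) only the first term survives, so $\Phi(\tau_{w_0})$ is radical. Since $\tau_{w_0}$ generates $NH_r$ as an ideal, \eqref{eq:Phi} shows that $\Phi(1)=\eta_r$ is radical on $P$. By adjunction, every map $P\to\F^rN$ factors through it.
\end{proof}

\begin{prop}\label{prop:rho}
The map $\rho_M$ is invertible if $\E^rM=0$ or $\F^rM=0$ for some $r\geq1$, if $\cV_w$ is Krull-Schmidt, or if $\cV_w$ is bounded below.
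\end{prop}

\begin{proof}
Let $P$ be the direct sum of the source and the target of $\rho_M$. If $\E^rM=0$ then $\E^rP=0$ by Lemma \ref{lem:order}. So $\Hom(P,\F^rN)=0$ for all $N$, and the map $\theta$ of Proposition \ref{prop:trunc} is an inverse. If $\F^rM=0$ then likewise $\Hom(\E^rN,P)=0$, and we use the second statement of that proposition.

In the other two cases choose $r$ as in Lemma \ref{lem:rad}. Then $\theta\circ\rho_M$ and $\rho_M\circ\theta$ differ from the identity by radical maps, so both are invertible.
\end{proof}

\section{Proof of the mixed relations}\label{sec:mixed}

Since (5) is not assumed, we must deduce it from the other relations. For integrable actions such a deduction is due to Rouquier \cite[Section 5.3]{Rou}. We need it without integrability, so we give a direct computation. As in \cite[Section 6.2]{CL}, the main tool is to close off a strand in the braid relation.

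Forget the grading, fix $i\ne j$, and assume that $\rho_{i,\lambda}$ is invertible for all $\lambda$. Section \ref{sec:ext} then applies to $\E=\E_i$ and $\F=\F_i$ on each $\alpha_i$-string. Write
\[
\G=\E_j,\qquad\varphi=\tau_{ij}\colon\E\G\to\G\E,\qquad\psi=\tau_{ji}\colon\G\E\to\E\G,\qquad d=d_{ij},\qquad t=t_{ij}.
\]
Let $y$ be the dot on $\G$. Fix $\lambda$ and put $\mu=\lambda+\alpha_j$, $n=\la i,\lambda\ra$ and $m=\la i,\mu\ra=n-d$.

\subsection{Preliminary results}

\begin{lem}\label{lem:omega}
Let $\omega=\tr\big((\E\varphi)\circ(\tau\G)\circ(\E\psi)\big)\in\End(\E\G\one_\lambda)$. If $m>0$ then $\omega=0$. If $m\le0$ then $\omega=\sum_{k=0}^{-m}x^kg_k$ with $g_k\in\End(\G\one_\lambda)$ and $g_{-m}=-t$.
\end{lem}

\begin{proof}
Let $\Delta$ be the right side of \eqref{eq:braid}. Applying $\tr$ to that relation gives
\[
\omega=\psi\circ(\G\tr(\tau))\circ\varphi-\tr(\Delta).
\]
Both terms are polynomials in $x$ with coefficients in $\End(\G\one_\lambda)$. By (R2) the first term is the product of $-Q_{ij}(x,y)$ and $\sum_{p+q=-n}x^pb_q$. It vanishes if $n>0$, and it has leading term $-tx^{-m}$ if $n\le0$.

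By \eqref{eq:Q}, $\Delta$ is a $\Bbbk[y]$-linear combination of monomials $u^pv^q$ with $p+q\le d-1$, and those with $p+q=d-1$ have coefficient $t$. If $n\le0$, then $\tr(\Delta)$ has degree at most $d-1<-m$. If $n\ge1$, then (R1) kills the monomials with $q<n-1$. So $\tr(\Delta)$ has leading term $tx^{-m}$ for $1\le n\le d$, and it vanishes for $n>d$.
\end{proof}

Put $\gamma=(\eps'\F)\circ(\F\sigma')\colon\F\F\E\to\F$. For $f\in\End(\E A)$ define
\[
\Theta(f)=(\gamma A)\circ(\F\F f)\circ(\F\eta A)\in\End(\F A).
\]
Diagrammatically this is a curl on a downward strand, with $f$ inserted in the loop. Let $x'=(\eps'\F)\circ(\F x\F)\circ(\F\eta')$ be the dot on $\F$.

\begin{lem}\label{lem:theta}\hfill
\begin{itemize}
\item[(i)] Suppose $m\le0$. On $\F\one_\mu$ we have $\Theta(x^k)=0$ for $k<-m$, and $\Theta(x^{-m})=\Id$.
\item[(ii)] On $\F\one_\mu\E$ we have $\eta\circ\eps'=-\Theta(\tau)+\sum_{p+q+s=m-1}(x')^p\,c_q\,x^s$.
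\end{itemize}
\end{lem}

\begin{proof}
(i) The interchange law gives $\sigma'\circ(\F x^k)\circ\eta=(f_k\F)\circ\eta'$, where by \eqref{eq:nil}
\[
f_k=\tr'\big(\tau\circ(x^k\E)\big)=x^k\circ\tr'(\tau)+\sum_{p+q=k-1}\tr'(x^p)\,x^q\in\End(\one_\mu\E).
\]
Now use the mirror images of (R1) and (R2). If $m=0$ then $f_0=\tr'(\tau)=\Id$. If $m<0$ then $\tr'(\tau)=0$, while $\tr'(x^p)$ is $0$ for $p<-m-1$ and $1$ for $p=-m-1$. In both cases $f_k=0$ for $k<-m$ and $f_{-m}=\Id$. The claim follows, since $\Theta(x^k)=(\eps'\F)\circ(\F f_k\F)\circ(\F\eta')$.

(ii) Apply the rotation $f\mapsto(\eps'\F\E)\circ(\F f\E)\circ(\F\E\eta)$ to (R3) on $\E\F\one_\mu$. The identity goes to $\eta\circ\eps'$. Since $(\sigma\E)\circ(\E\eta)=(\F\tau)\circ(\eta\E)$, the term $\sigma'\circ\sigma$ goes to $\Theta(\tau)$. The adjunction identities straighten the other terms to $(x')^pc_qx^s$.
\end{proof}

\subsection{The isomorphism $\E_j\F_i\cong\F_i\E_j$}

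\begin{prop}\label{prop:mixed}
Let $\sigma_{ij}'=(\eps'\G\F)\circ(\F\psi\F)\circ(\F\G\eta')$. Then $t^{-1}\sigma'_{ij}$ is inverse to $\sigma_{ij}$.
\end{prop}

\begin{proof}
For $f\in\End(\F\one_\mu\E)$ put
\[
\cl(f)=\tr\big((\F\varphi)\circ(f\G)\circ(\F\psi)\big)\in\End(\F\G\one_\lambda).
\]
By definition $\sigma_{ij}\circ\sigma'_{ij}=\cl(\eta\circ\eps')$. We evaluate this using Lemma \ref{lem:theta}(ii).

The interchange law gives $\cl(\Theta(\tau))=\Theta(\omega)$, and $\Theta(x^kg)=\Theta(x^k)g$ for $g\in\End(\G\one_\lambda)$. By Lemmas \ref{lem:omega} and \ref{lem:theta}(i), the term $-\cl(\Theta(\tau))$ equals $t\,\Id$ if $m\le0$ and vanishes if $m>0$.

The remaining sum is empty if $m\le0$. If $m>0$, then $\cl((x')^pc_qx^s)$ is the horizontal composite of $(x')^pc_q$ with $\tr(x^sQ_{ij}(x,y))\in\End(\G\one_\lambda)$. Here $s+d\le n-1$. By (R1) and \eqref{eq:Q}, this trace vanishes unless $s=m-1$, and then it equals $t$. In that case $p=q=0$, so the sum contributes $t\,\Id$.

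Thus $\sigma_{ij}\circ\sigma'_{ij}=t\,\Id$ in every weight. Extend the mirror symmetry of section \ref{sec:ext} by exchanging $\varphi$ and $\psi$. It preserves all the relations used, including \eqref{eq:braid}, and it exchanges $\sigma_{ij}$ and $\sigma'_{ij}$. So $\sigma'_{ij}\circ\sigma_{ij}=t\,\Id$ as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:cat}]
In Theorem \ref{thm:cat}, each $\rho_{i,\lambda}$ is invertible on every object by Proposition \ref{prop:rho}. In Theorem \ref{thm:main}, apply that proposition to the categories $\cK(\lambda,\lambda+s\alpha_i)$, $s\in\Z$, and the object $M=\one_\lambda$. Again $\rho_{i,\lambda}$ is invertible. In both cases we conclude by Proposition \ref{prop:mixed} and Theorem \ref{thm:bru}.
\end{proof}

\begin{rem}
Condition (3) was used only after forgetting the grading. So the isomorphisms in (3) need not be homogeneous, and the shifts in them need not be checked.
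\end{rem}

\section{Counterexamples}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. Write $\cU=\cU(\slt)$. The NilHecke relations survive if we tensor $\sE$ with an object $Y$ of a monoidal category and let the dots and crossings ignore $Y$. Usually this destroys (3). We will arrange for the unwanted summands to be absorbed, in the manner of the Eilenberg swindle.

\subsection{A limit of finite 2-representations}

Let $N$ be even. In weight $n$, take the category of families $(M(S))$ of finite dimensional vector spaces over $\Bbbk(z_1,\dots,z_N)$, indexed by the subsets $S\subset\{1,\dots,N\}$ with $2|S|-N=n$. Define adjoint functors by
\[
(\E M)(S)=\bigoplus_{s\in S}M(S\setminus\{s\}),\qquad(\F M)(S)=\bigoplus_{s\notin S}M(S\cup\{s\}).
\]
Let $x$ act by $z_s$ on the summand indexed by $s$. An element of $(\E^2M)(S)$ is a family $(f_{ss'})$ indexed by ordered pairs of distinct elements of $S$, with $s$ belonging to the left factor. Put
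\[
(\tau f)_{ss'}=\frac{f_{ss'}-f_{s's}}{z_s-z_{s'}}.
\]
This is a divided difference operator, so the NilHecke relations hold.

Let $(OM)(S)$ be the sum of the $M(S')$ over the sets $S'$ obtained from $S$ by exchanging one element for a new one. Then
\[
\E\F\one_n\cong O\oplus\one_n^{\oplus(N+n)/2},\qquad\F\E\one_n\cong O\oplus\one_n^{\oplus(N-n)/2}\qquad(|n|\le N,\ n\text{ even}),
\]
and all other weight categories vanish. So Theorem \ref{thm:cat} gives an ungraded 2-representation $\pi_N$ of $\cU$.

Let $\cG$ be the 2-category whose objects are the integers, whose 1-morphisms are the words in $\sE$ and $\sF$, and in which
\[
\Hom_\cG(A,B)=\prod_N\Hom(\pi_NA,\pi_NB)\Big/\bigoplus_N\Hom(\pi_NA,\pi_NB).
\]
The $\pi_N$ give maps $\pi\colon\Hom^*_\cU(A,B)\to\Hom_\cG(A,B)$ which respect both compositions. Letting $N\to\infty$ in the decompositions above, we see that in $\cG$
\begin{equation}\label{eq:G}
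\one_0\ne0,\quad\text{and $\one_n$ is a summand of both $\sE\sF\one_n$ and $\sF\sE\one_n$ for every $n$.}
\end{equation}

\subsection{An absorbing monoidal category}

Consider words in letters $W_p$, where $p\in\Z/4$. A diagram between two words is a crossingless matching in a rectangle, as in the Temperley-Lieb category, subject to three rules. A through strand joins equal letters. The ends of a cup read $W_{p+1},W_p$ from left to right. The ends of a cap read $W_p,W_{p+1}$.

Equivalently, the index increases by one with each clockwise half-turn along a strand. The total turning of an embedded arc depends only on its ends, so the rules are preserved when diagrams are stacked. An embedded circle makes $\pm2$ half-turns, and $2\ne0$ in $\Z/4$. So \emph{stacking never creates a closed loop}.

Orient the strands upwards at even letters and downwards at odd letters. Label each strand, multilinearly, by an element of $\Lambda=\End_\Bbbk(\Bbbk^{\oplus\mathbb N})$. When strands are joined, multiply their labels in the order given by the orientation. This defines a monoidal category. Adjoin a central object $g$ with $g^3=1$. Thus the objects are $g^sw$ with $s\in\Z/3$ and $w$ a word, and $\Hom(g^sw,g^{s'}w')$ is $\Hom(w,w')$ if $s=s'$ and zero otherwise. Call the result $\cT$.

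The right and left duals of $W_p$ are $W_{p+1}$ and $W_{p-1}$. The ring $\End(W_p)$ is $\Lambda$ or $\Lambda^{\rm op}$. Since $\Bbbk^{\oplus\mathbb N}$ is isomorphic to its own double, $W_p\cong W_p\oplus W_p$ in the additive envelope of $\cT$. Hence
\begin{equation}\label{eq:double}
g^sw\cong g^sw\oplus g^sw\quad\text{for every non-empty word }w.
\end{equation}

Put $W=W_0\oplus W_1\oplus W_2\oplus W_3$ and $Y=1\oplus V$, where
\[
\text{(i)}\quad V=W\qquad\text{or}\qquad\text{(ii)}\quad V=W_0\oplus gW\oplus g^2W .
\]
In case (i) both duals of $V$ are isomorphic to $V$. In case (ii) the duals $V_R$ and $V_L$ are obtained by replacing the first summand $W_0$ by $W_1$ and by $W_3$ respectively.

\begin{lem}\label{lem:Y}
In both cases $YY_R\cong Y_RY\cong1\oplus Z$, where $Z$ is a sum of objects $g^sw$ with $w$ non-empty.
\end{lem}

\begin{proof}
We take $Z=V\oplus V_R\oplus VV_R$ and must check that $VV_R\cong V_RV$. This is clear in case (i). In case (ii) both products are sums of objects $g^sw$ with $w$ of length two. Every such object occurs, because each element of $\Z/3$ is a sum of two non-zero elements. By \eqref{eq:double}, both products are isomorphic to $(1\oplus g\oplus g^2)WW$.
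\end{proof}

\subsection{The 2-representations}

Define a 2-category with objects $n\in\Z$ as follows. Its 1-morphisms are symbols $A\otimes T$, where $A$ is a word in $\sE,\sF$ and $T=g^sw$ is an object of $\cT$. For every $l\in\Z$ put
\[
\Hom^l(A\otimes T,B\otimes T')=
\begin{cases}
\Hom^l_\cU(A,B)&\text{if $T=T'$ is a power of $g$,}\\
\Hom_\cG(A,B)\otimes_\Bbbk\Hom_\cT(T,T')&\text{otherwise.}
\end{cases}
\]
We regard a 2-morphism of the first kind as carrying the empty diagram of $\cT$. Both compositions are defined factor by factor, and degrees add. A 2-morphism of the first kind is replaced by its image under $\pi$ when it is composed with one of the second kind. There are no closed loops in $\cT$, so a composite involving a non-empty diagram is again non-empty. Hence the compositions are well defined and satisfy the axioms of a 2-category.

Let $\cK$ be obtained by adjoining shifts, direct sums and images of idempotents. Applying $\pi$ to the 2-morphisms with non-empty diagrams gives a graded 2-functor $\cU\otimes\cT\to\cK$. Define
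\[
\E=\sE\otimes Y,\qquad\F=\sF\otimes Y_R ,
\]
with dot $x\otimes\Id_Y$ and crossing $\tau\otimes\Id_{YY}$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Condition (4) holds because it holds in $\cU$. Up to the usual shifts, the right adjoint of $\E$ is $\F$ and the left adjoint is $\sF\otimes Y_L$. The ring $\End^*(\one_n)$ is the same as in $\cU$, where it is a polynomial ring on bubbles of positive degree \cite[Proposition 8.2]{Lau}. So (2a) holds.

Next we check (3). Let $n\ge0$ and put $B=\one_n\otimes Z$. Lemma \ref{lem:Y} and the commutator relation in $\cU$ give
\[
\E\F\one_n\cong\big(\sF\sE\one_n\oplus_{[n]}\one_n\big)\otimes(1\oplus Z)\cong\F\E\one_n\oplus_{[n]}\one_n\oplus_{[n]}B .
\]
We have $B\cong B\la1\ra$ by the definition of the Hom spaces, and $B\cong B\oplus B$ by \eqref{eq:double}. By \eqref{eq:G}, $B$ is a summand of $\sF\sE\one_n\otimes Z$, and hence of $\F\E\one_n$. So $\F\E\one_n$ absorbs $\oplus_{[n]}B$, and (3) follows. For $n\le0$, exchange the roles of $\sE\sF$ and $\sF\sE$.

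In case (i), $\E$ and $\F$ are biadjoint up to shift. The map $\rho_0$ is the tensor product of the map $\sigma$ of $\cU$ with the composite $YY_R\to1\to Y_RY$ of the counit and the unit. Since $\Hom_\cT(W_0,1)=0$, it vanishes on the summand $\sE\sF\one_0\otimes W_0$ of $\E\F\one_0$. This summand is non-zero by \eqref{eq:G}. So $\rho_0$ is not invertible, and the 2-representation does not extend.

In case (ii), a shift of $\one_0\sF\otimes W_3$ is a summand of the left adjoint of $\E\one_0$. It is non-zero by \eqref{eq:G}. But $\Hom_\cT(W_3,Y_R)=0$, so it has no non-zero map to any shift of the right adjoint. The two adjoints of $\sE\one_0$ in $\cU$ agree up to shift, so no graded 2-functor takes $\sE\one_0$ to $\E\one_0$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Control by the split Grothendieck group}

In a Krull-Schmidt category, objects with the same class in the split Grothendieck group are isomorphic. So Theorem \ref{thm:main}(b) gives a criterion which involves neither biadjointness nor integrability.

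\begin{cor}
Let $\cK$ and the $\E_i$ be as in section \ref{sec:def}, with a KLR action, and suppose that each $\cK(\lambda,\lambda)$ is Krull-Schmidt. These data come from a 2-representation of $\dot\cU_Q(\g)$ if and only if
\[
[\E_i\F_i\one_\lambda]-[\F_i\E_i\one_\lambda]=[\la i,\lambda\ra]_i\,[\one_\lambda]
\]
in the split Grothendieck group of $\cK(\lambda,\lambda)$ for all $i$ and $\lambda$, where $[-n]_i=-[n]_i$.
\end{cor}

\subsection{Changing the KLR action}

Neither (3) nor the hypotheses of Theorems \ref{thm:main} and \ref{thm:cat} mention the dots and crossings. This gives the following rigidity statement.

\begin{cor}
Consider a 2-representation of $\dot\cU_Q(\g)$ on an idempotent complete $\cK$ which satisfies the hypothesis of Theorem \ref{thm:main} or \ref{thm:cat}, for instance an integrable one. Then every action of a KLR algebra on the same 1-morphisms $\E_i$, for any choice of scalars $\widetilde Q$, comes from a 2-representation of $\dot\cU_{\widetilde Q}(\g)$.
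\end{cor}

\end{document}
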